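\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\newcommand{\cL}{\mathcal{L}}

\title{Polynomial bounds for the generalized Grid Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{05C40 (Primary), 05C83 (Secondary)}
\keywords{connectivity, tree-width, unavoidable minors, polynomial bounds}

\begin{document}

\begin{abstract}
Geelen and Joeris proved that every graph of sufficiently large
$\theta$-tree-width has either $K_{\theta,n}$ or a generalized wheel of length
$n$ as a minor. Their bound is of tower type. We show that $\theta$-tree-width
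$n^{2^{O(\theta)}}$ suffices, so the bound is polynomial for each fixed $\theta$.
We also show that the degree of the polynomial must exceed $\theta^3/12$, even
for $\theta$-connected graphs. In particular, unlike the Grid Theorem, the
theorem has no bound that is polynomial in all of its parameters.
\end{abstract}

\maketitle

\section{Introduction}

We prove a polynomial bound for the generalization of the Grid Theorem due to
Geelen and Joeris~\cite{GJ}, and we show that the degree of the polynomial has to
grow with the connectivity. We first recall their theorem and state our results,
and then we compare these with earlier work.

A set $U$ of vertices of a graph $G$ is \emph{$\theta$-connected} if any two sets
$X,Y\subseteq U$ with $|X|=|Y|\le\theta$ are joined by $|X|$ disjoint paths. The
\emph{$\theta$-tree-width} of $G$ is the least width of a tree-decomposition of
$G$ in which adjacent bags share fewer than $\theta$ vertices. A graph of
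$\theta$-tree-width $m$ has a $\theta$-connected set with more than $m$
vertices~\cite[Theorem 3.1]{GJ}.

\subsection*{Generalized wheels}
Take a tree $T$ with $t\ge1$ vertices, a set $Z$ of $\ell$ \emph{hubs}, a
permutation $\pi$ of $V(T)$, and a map $\psi:Z\to V(T)$. Start with $Z$ and $n$
disjoint copies $T_1,\dots,T_n$ of $T$, where $v_i$ is the copy of $v$ in $T_i$.
Add the edges $v_iv_{i+1}$ for $i<n$, the edges $v_n\pi(v)_1$, and the edges
$z\psi(z)_i$ for all $z\in Z$ and all $i$. When $2t+\ell=\theta$, the result is a
\emph{$(\theta;n)$-wheel}. Geelen and Joeris showed that large enough
$\theta$-tree-width forces $K_{\theta,n}$ or a $(\theta;n)$-wheel as a minor. Our
main result says that polynomially large is enough.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $\theta\ge2$ and
$n\ge3$. If a graph has a $\theta$-connected set of size at least $n^{C^\theta}$,
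and in particular if its $\theta$-tree-width is at least $n^{C^\theta}$, then it
has a $K_{\theta,n}$-minor or a $(\theta;n)$-wheel-minor.
\end{theorem}

One might hope for a bound that is polynomial in both $\theta$ and $n$, or at
least for one of the form $g(\theta)n^{O(1)}$. No such bound exists. Let
\[
\kappa(\theta)=1+\sum_{t=1}^{\lfloor\theta/2\rfloor}\binom{\theta-2t+2}{2}.
\]
Thus $\kappa(2)=2$, $\kappa(3)=4$, $\kappa(4)=8$, and $\kappa(\theta)>\theta^3/12$.

\begin{theorem}\label{thm:lower}
Let $\theta\ge2$, $\kappa=\kappa(\theta)$ and $n\ge4\theta\kappa$. There is a
$\theta$-connected graph of $\theta$-tree-width at least
$\lfloor n/(4\theta\kappa)\rfloor^{\kappa}$ that has no $K_{\theta,n}$-minor and no
$(\theta;n)$-wheel-minor.
\end{theorem}

So the best exponent is finite for every $\theta$ and tends to infinity with
$\theta$. We have not determined its rate of growth, which lies between cubic and
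exponential.

\subsection*{Earlier bounds}
The proof in~\cite{GJ} iterates an exponential function a number of times that
grows with $\theta$, and we know of no later improvement for general $\theta$.
(Gollin and Heuer~\cite{GH} extended the theorem to infinite graphs.) Oporowski,
Oxley and Thomas~\cite{OOT} had earlier found the unavoidable minors of large
$3$-connected and $4$-connected graphs. For $3$-connected graphs on $N$ vertices,
Ding, Dziobiak and Wu~\cite{DDW} obtained a wheel or a $K_{3,n}$ whose size is a
power of $\log N$. Polynomial bounds are known when a long cycle is accepted in
place of the wheel~\cite{CSYZ}. Theorem~\ref{thm:main} gives the wheel itself,
with size a power of $N$, and does the same for every connectivity.

Our proof uses the polynomial Grid Theorem of Chekuri and Chuzhoy~\cite{CC}, so,
unlike the proof in~\cite{GJ}, it does not reprove the Grid Theorem. We also do
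not treat the rooted form~\cite[Theorem 9.3]{GJ}, in which the minor is attached
to a prescribed set.

\subsection*{Outline}
We work with subgraphs, called cells, that are well connected to their
boundaries. To each cell with exactly $\theta$ boundary vertices we assign a
number $\Phi$. It is the product, over the ways of attaching an opened-up wheel
to the boundary, of the greatest length of such a wheel in the cell. This number
is superadditive (Section~\ref{sec:strings}). The main step is that a graph made
of $p$ such cells has $\Phi\ge p^{\alpha}$, for some $\alpha=2^{-O(\theta)}$
(Section~\ref{sec:growth}). If there are small separators, then we group almost
all of the cells into larger cells and use induction twice
(Section~\ref{sec:grouping}). Otherwise there is a large clique-minor, which we
use directly (Section~\ref{sec:clique}). We find the first cells in
Section~\ref{sec:initial} and prove Theorem~\ref{thm:lower} in
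Section~\ref{sec:lower}.

\section{Preliminaries}

Fix $\theta\ge2$. Graphs are finite and may have parallel edges, loops are always
deleted, and logarithms have base $2$. By Menger's Theorem, $U$ is
$\theta$-connected if and only if no separation of order $k<\theta$ has more than
$k$ vertices of $U$ on each side. We use three known results.

\subsection*{Grids}
There is a constant $c$ such that, for $k\ge2$, tree-width at least $k^c$ forces a
$k\times k$-grid-minor~\cite{CC}. Every planar graph on $N$ vertices is a minor of
a grid of side $O(N)$~\cite{RST}. Taking $T$ to be a path, $\pi$ to be the
identity, and at most one hub, attached to an end of $T$, gives a planar
$(\theta;n)$-wheel. This yields the following.

\begin{theorem}\label{thm:grid}
There is an integer $c_0$ such that every graph of tree-width at least
$(\theta n)^{c_0}$ has a $(\theta;n)$-wheel-minor.
\end{theorem}

\subsection*{Separators}
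Alon, Seymour and Thomas~\cite{AST} proved that an $N$-vertex graph with no
$K_h$-minor has a set of at most $h^{3/2}\sqrt N$ vertices whose deletion leaves
components with at most $2N/3$ vertices. Apply this repeatedly to the components
with more than $\sigma$ vertices. The components treated whose sizes lie in
$((3/2)^i\sigma,(3/2)^{i+1}\sigma]$ are disjoint, so summing over $i\ge0$ gives the
next result.

\begin{theorem}\label{thm:sep}
For $\sigma\ge1$, an $N$-vertex graph with no $K_h$-minor has a set of at most
$6h^{3/2}N/\sqrt\sigma$ vertices whose deletion leaves components with at most
$\sigma$ vertices.
\end{theorem}

\subsection*{Linking through a clique}
The following is due to Robertson and Seymour~\cite[(5.4)]{RS}.

\begin{theorem}\label{thm:RS}
Let $A\subseteq V(G)$, and let $G$ have a $K_h$-minor with $h\ge2|A|$. Suppose that
there is no separation $(G_1,G_2)$ of order less than $|A|$ such that $G_1$ contains
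$A$ and is disjoint from some branch set. Then, for each partition of $A$, there
are disjoint connected subgraphs of $G$ whose intersections with $A$ are the parts.
\end{theorem}

\section{Cells and systems}

A \emph{cell} is a graph $H$ without isolated vertices, together with a set
$\partial H$ of \emph{terminals}, such that
\begin{enumerate}[(C$_1$)]
\item $\partial H$ is $\theta$-connected in $H$, and
\item some connected subgraph of $H-\partial H$, called a \emph{core}, has at least
$\theta$ neighbours in $\partial H$.
\end{enumerate}
We fix one core in each cell. The cell is \emph{tight} if $|\partial H|=\theta$. A
\emph{type} of a tight cell is an ordered partition $(X,Y,Z)$ of its terminals with
$|X|=|Y|$; parts may be empty. Applying (C$_1$) to $X\cup Z$ and $Y\cup Z$ shows
that $H-Z$ contains $|X|$ disjoint $(X,Y)$-paths.

Every tight cell contains a tight cell with the same terminals and with maximum
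degree at most $4^{\theta+1}$. To see this, keep one linkage for each pair in
(C$_1$), and a tree whose leaves are the terminals and whose other vertices lie in
the core. We call this \emph{thinning} the cell.

\begin{lemma}\label{lem:extend}
Let $a$ be a cell contained in a graph $H$ without isolated vertices, and let
$R\subseteq V(H)$ with $|R|=\theta$. Suppose that $H$ has $\theta$ disjoint
$(\partial a,R)$-paths, each meeting $a$ only in its first vertex. Then $H$ is a tight
cell with terminals $R$. Moreover, the core $K$ of $a$ has a \emph{fan} to $R$, that
is, $\theta$ disjoint paths in $H-V(K)$ from neighbours of $K$ to $R$.
\end{lemma}

\begin{proof}
Let $R'$ be the set of first vertices of the paths. To link two subsets of $R$, use
trivial paths at their common vertices, and for the rest extend a linkage in $a$
between the corresponding subsets of $R'$. This gives (C$_1$). Next link $\theta$
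neighbours of $K$ in $\partial a$ to $R'$ within $a$, extend these paths to $R$, and
keep the part of each from its last neighbour of $K$ onwards. This is a fan. The
vertices of $K$ and of the fan, other than those in $R$, induce a core of $H$.
\end{proof}

A \emph{system} is a finite set $E$ of edge-disjoint graphs, each of which is a cell
or a single edge, such that a cell meets the other members only in its terminals.
The single edges are called \emph{links}. For $S\subseteq E$, let $G[S]$ be the union
of the members of $S$, let $\mu(S)$ be the number of cells in $S$, and let
\[
\delta S=V(G[S])\cap V(G[E-S]),\qquad \lambda(S)=|\delta S|.
\]
The function $\lambda$ is symmetric and submodular, and hence also satisfies
\[
\lambda(S-S')+\lambda(S'-S)\le\lambda(S)+\lambda(S').
\]
The system is \emph{connected} if $\lambda(S)\ge\theta$ whenever $S$ and $E-S$ both
contain a cell. This depends on the cells only through their terminals. To
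\emph{dissolve} a cell is to replace it by its edges, regarded as links. The next
lemma shows that this keeps a system connected.

\begin{lemma}\label{lem:dissolve}
Let $a,b,c$ be distinct cells of a system. If, after $c$ is dissolved, some set $S$
with $\lambda(S)<\theta$ contains $a$ but not $b$, then there was such a set before.
\end{lemma}

\begin{proof}
Let $H_1$ and $H_2$ be formed by the edges of $c$ inside and outside $S$, and suppose
that they share $k$ vertices. Then $k<\theta$, so by (C$_1$) and symmetry we may
assume that $H_2$ contains at most $k$ terminals of $c$. Move the edges of $H_2$
into $S$. Each vertex of the new $\delta S$ is either one of these terminals, or a
vertex of the old $\delta S$ outside $H_2$. So $\lambda(S)$ does not increase.
\end{proof}

From now on one cell $r$ of each system is its \emph{root}, and the \emph{size} of the
system is $\mu(E-r)$. For the rest of this section the system is connected. A set
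$S\subseteq E-r$ is \emph{tight} if it contains a cell and $\lambda(S)=\theta$. The
\emph{depth} of the system is the greatest length of a chain
$S_1\subset\dots\subset S_L$ of tight sets with $\mu(S_1)<\dots<\mu(S_L)$.

\begin{lemma}\label{lem:menger}
If $A\subseteq B\subseteq E-r$ and $A$ contains a cell, then there are $\theta$ disjoint
$(\delta A,\delta B)$-paths all of whose edges lie in $G[B-A]$.
\end{lemma}

\begin{proof}
Dissolve the cells in $B-A$. If the paths do not exist, then Menger's Theorem gives
a set $S$ with $A\subseteq S\subseteq B$ and $\lambda(S)<\theta$.
\end{proof}

By Lemmas~\ref{lem:extend} and~\ref{lem:menger}, if $S$ is tight, then $G[S]$ is a
tight cell with terminals $\delta S$, and the core of each cell in $S$ has a fan to
$\delta S$ in $G[S]$. By symmetry $G[E-S]$ is a tight cell too. So we can
\emph{collapse} $S$ to a single cell, or collapse $E-S$ to a new root, and the system
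remains connected.

\begin{lemma}\label{lem:uncross}
If two tight sets share a cell, then their union and intersection are tight. Tight
sets no two of which share a cell can be shrunk to disjoint tight sets containing
the same cells.
\end{lemma}

\begin{proof}
The first statement follows from submodularity. For the second, replace each set by
a minimal tight subset with the same cells. For any two of these, $S-S'$ and $S'-S$
contain cells, so both are tight. By minimality $S\cap S'=\emptyset$.
\end{proof}

\subsection*{Removing links}
Let $e$ be a link. An \emph{obstruction} to deleting or to contracting $e$ is a set
$S\subseteq E-r-e$ that contains a cell and has $\lambda(S)<\theta$ after the operation.
Compare this value with $\lambda(S)$ and $\lambda(S+e)$, both of which are at least
$\theta$. We find that $S$ and $S+e$ are tight, and that:
\begin{itemize}
\item for deletion, one end of $e$ lies in $G[S]$ but not in $G[E-S-e]$, and the other
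end lies in $G[E-S-e]$ but not in $G[S]$;
\item for contraction, both ends of $e$ lie in both of these graphs.
\end{itemize}
We contract links only when all cells are tight and there is no obstruction, so two
terminals of a cell are never identified. Part (ii) below is a form of the reduction
lemma for element-connectivity, due to Hind and Oellermann~\cite{HO} and to Chekuri
and Korula~\cite{CK}.

\begin{lemma}\label{lem:link}
Let $e=uv$ be a link.
\begin{enumerate}[(i)]
\item The cells that lie in obstructions to deleting $e$ are covered by at most two
such obstructions.
\item There cannot be obstructions both to deleting and to contracting $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda'$ and $\delta'$ refer to the system $E-e$, and let $S$ be an obstruction to
deleting $e$, with $u$ in $G[S]$.

Let $S'$ be another such obstruction with $u$ in $G[S']$. Then neither $u$ nor $v$
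lies in $G[S-S']$ or in $G[S'-S]$, so
$\lambda(S-S')+\lambda(S'-S)\le\lambda'(S)+\lambda'(S')=2\theta-2$. Hence $S-S'$ or $S'-S$
contains no cell. So the sets of cells of these obstructions form a chain, and the
same holds for $v$. This proves (i).

Now let $S'$ be an obstruction to contracting $e$, so that
$\lambda'(S)+\lambda'(S')=2\theta-1$. Either both of $S\cap S'$ and $E-e-(S\cup S')$
contain cells, or both of $S-S'$ and $S'-S$ do. So one of these four sets, say $F$,
separates two cells and has $\lambda'(F)<\theta$. Then $F$ or its complement is an
obstruction to deleting $e$, so $u,v\notin\delta'F$. But $u\in\delta'F$ if $F\subseteq S$,
and $v\in\delta'F$ otherwise. This proves (ii).
\end{proof}

A \emph{minor} of a system is a connected system obtained from it by dissolving
non-root cells and by deleting and contracting links. By Lemma~\ref{lem:link}(ii), a
connected system of tight cells has a minor with the same cells and no links.

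\begin{lemma}\label{lem:bypass}
Let $A\subseteq B$ be tight sets. Dissolve the cells in $B-A$, and delete all edges of
$G[B-A]$ except those of the paths in Lemma~\ref{lem:menger}. The resulting system is
connected.
\end{lemma}

\begin{proof}
Let $B'$ consist of $A$ and the edges of the paths. The value of $\lambda$ is unchanged
on subsets of $A$ and on subsets of $E-B$, and it is at least $\theta$ on sets between
$A$ and $B'$. Let $S$ contain a cell but not the root. If $S$ contains a cell of $A$,
then two uses of submodularity give
\[
\lambda(S)\ge\lambda(S\cap A)+\lambda((S\cup A)\cap B')+\lambda(S\cup B')-2\theta\ge\theta.
\]
Otherwise $S$ contains a cell outside $B$. By Lemma~\ref{lem:extend}, $G[B']$ is a
tight cell with terminals $\delta B$, so collapsing $B'$ gives a connected system.
Dissolving this cell shows that $\lambda(S)\ge\theta$.
\end{proof}

\section{Strings}\label{sec:strings}

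In this section we define $\Phi$, prove that it is superadditive, and show how to
obtain wheels. Our strings are open-ended relatives of the necklaces in~\cite{GJ}.

Let $\tau=(X,Y,Z)$ be a type of a tight cell $H$. A \emph{$\tau$-string of length $k$}
consists of $|X|$ disjoint $(X,Y)$-paths (the \emph{strands}), disjoint connected
subgraphs $Q_z\ni z$ for $z\in Z$ (the \emph{hubs}), and disjoint connected subgraphs
$B_1,\dots,B_k$ (the \emph{beads}), such that
\begin{enumerate}[(S$_1$)]
\item the hubs avoid the strands and the beads, and the beads avoid $Y$,
\item each bead has a neighbour in each hub, and
\item each strand meets every bead and, read from $X$ to $Y$, has all of its vertices
in $B_i$ before all of its vertices in $B_{i+1}$.
\end{enumerate}
Let $w_\tau(H)$ be the greatest length of a $\tau$-string, and let
\[
\Phi(H)=\prod_\tau w_\tau(H).
\]
There are at most $3^\theta$ factors. Each is at least $1$: take $|X|$ disjoint
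$(X,Y)$-paths in $H-Z$ as strands, and form a bead from the core and these paths,
omitting $Y$. For a tight set $S$ we write $\Phi(S)$ for $\Phi(G[S])$.

Strings lift from a minor of $H$ in which the terminals remain distinct. So, when the
root is tight, passing to a minor of a system cannot increase $\Phi(E-r)$. Also, if
the cell $a$ in Lemma~\ref{lem:extend} is tight, then the paths there give a bijection
from the types of $a$ to those of $H$, and every string in $a$ extends along them to a
string in $H$. Hence $\Phi(A)\le\Phi(B)$ for tight sets $A\subseteq B$.

\begin{lemma}\label{lem:sum}
If a tight set $S$ in a connected system contains disjoint tight sets $A$ and $B$,
then $\Phi(S)\ge\Phi(A)+\Phi(B)$.
\end{lemma}

\begin{proof}
Collapse $A$, $B$ and $E-S$ to cells $a$, $b$ and $r$, dissolve all other cells, and
pass to a minor with no links. Every terminal now lies in at least two of the three
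cells. So there are disjoint sets $X,W,Y,Z$ with
\[
\partial a=X\cup W\cup Z,\qquad\partial b=W\cup Y\cup Z,\qquad\partial r=X\cup Y\cup Z,
\]
and $|X|=|W|=|Y|$. Let $H=a\cup b$, with terminals $\partial r$, and let
$\tau_0=(X,Y,Z)$.

Link $\partial a$ to $\partial r$ using $(W,Y)$-paths in $b-Z$, and link $\partial b$ to
$\partial r$ using $(W,X)$-paths in $a-Z$. For a type $\tau$ of $H$, let $a_\tau$ and
$b_\tau$ be the greatest lengths of strings of the corresponding types in $a$ and $b$.
Then $w_\tau(H)\ge\max\{a_\tau,b_\tau\}$. The types corresponding to $\tau_0$ are
$(X,W,Z)$ and $(W,Y,Z)$, and strings of these types can be concatenated. So
$w_{\tau_0}(H)\ge a_{\tau_0}+b_{\tau_0}$, and
\[
\Phi(H)\ge(a_{\tau_0}+b_{\tau_0})\prod_{\tau\ne\tau_0}\max\{a_\tau,b_\tau\}
\ge\Phi(a)+\Phi(b).\qedhere
\]
\end{proof}

Applying this along a chain of tight sets gives the following.

\begin{corollary}\label{cor:depth}
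If a connected system of tight cells has depth $L\ge1$, and each non-root cell has
$\Phi\ge g$, then $\Phi(E-r)\ge gL$.
\end{corollary}

The next two lemmas adapt the last steps of the proof in~\cite{GJ}.

\begin{lemma}\label{lem:wheel}
Let $S$ be a tight set in a connected system. If $G[S]$ has a string of length at least
$\theta^\theta n$, then $G[E]$ has a $K_{\theta,n}$-minor or a $(\theta;n)$-wheel-minor.
\end{lemma}

\begin{proof}
Let the type be $(X,Y,Z)$ and let $t=|X|$. If $t=0$, then the hubs and beads give a
$K_{\theta,n}$-minor. Otherwise enlarge each bead so that it meets each strand in a
subpath, and partition it into $t$ connected parts, one containing each subpath. The
adjacencies between the parts contain a tree $T$ on the set of strands. Choosing a
part adjacent to each hub gives a map $\psi:Z\to V(T)$. There are at most
$\theta^\theta$ pairs $(T,\psi)$, so some $n$ beads give the same pair. Close up the
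strands with $t$ disjoint $(Y,X)$-paths in $G[E-S]-Z$. Together with these $n$ beads
and the hubs, they give a $(\theta;n)$-wheel-minor.
\end{proof}

In the following lemma the cells need not be tight.

\begin{lemma}\label{lem:deep}
If a connected system has depth greater than $2(3\theta)^\theta n$, then $G[E]$ has a
$K_{\theta,n}$-minor or a $(\theta;n)$-wheel-minor.
\end{lemma}

\begin{proof}
Let $L=2(3\theta)^\theta n$, and let $S_0\subset\dots\subset S_L$ be tight sets with a
cell in each difference. Concatenating paths from Lemma~\ref{lem:menger} gives $\theta$
disjoint $(\delta S_0,\delta S_L)$-paths. The $i$th \emph{segment} of such a path runs from
$\delta S_{i-1}$ to $\delta S_i$ in $G[S_i-S_{i-1}]$. The trivial $i$th segments are the
vertices of $Z_i=\delta S_{i-1}\cap\delta S_i$.

Fix $i$, and let $M$ be a component of $G[S_i-S_{i-1}]-Z_i$ that contains a core. Say
that $M$ contains $t_1$ segments and has $\ell_1$ neighbours in $Z_i$. Each path in a
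fan from the core to $\delta S_i$ contains one of these neighbours or an end of one of
these segments. So $2t_1+\ell_1\ge\theta$. Let $t=\min\{t_1,\lfloor\theta/2\rfloor\}$.

There is a connected subgraph $B_i$ of $M$ that contains $t$ of the segments, avoids
the other $\theta-t$ paths, and has neighbours on at least $\theta-2t$ of those. Indeed,
if $t=t_1$, take $M$. Otherwise $\theta-2t\le1$. In this case start with one segment,
and repeatedly add a shortest path in $M$ to a new segment, together with that
segment, until $t$ segments are included. Then add the interior of one more such path.

Partition the $\theta$ paths into the set $\mathcal X$ of the $t$ paths meeting $B_i$, a
set $\mathcal Z$ of $\theta-2t$ paths adjacent to $B_i$, and the set $\mathcal Y$ of the
remaining $t$ paths. At least $2\theta^\theta n$ indices $i$ give the same partition.
Keep every second one. The corresponding graphs $B_i$ are disjoint, because a common
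vertex would lie on a path of $\mathcal X$ and be a trivial segment at an intermediate
index with the same partition.

These graphs are the beads of a string in $G[S_L]$. The hubs are the paths in
$\mathcal Z$. The strands go inwards along $\mathcal X$, cross the tight cell $G[S_0]$
avoiding $\mathcal Z$, and return along $\mathcal Y$. Now apply Lemma~\ref{lem:wheel}.
\end{proof}

\section{Grouping cells}\label{sec:grouping}

In this section we show that, if a system can be cut into small pieces by removing few
links, then most of its cells can be grouped into tight sets. We start by showing that
links which cannot be deleted produce many tight sets.

\begin{lemma}\label{lem:critical}
Let $D$ be a non-empty set of links in a connected system of size $p$ and depth at most
$L$. For each $e\in D$, let $P_e$ consist of $e$ and an obstruction to deleting $e$.
Suppose that $|D\cap(B-A)|\le2\theta$ whenever $A\subseteq B$ are tight sets with the same
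cells. Then there are tight sets $F_1,\dots,F_k$, no two sharing a cell, such that
\begin{enumerate}[(i)]
\item each $F_i$ is a union of sets $P_e$ and has $\mu(F_i)\le6\theta^2L^2p/|D|$, and
\item $F_1\cup\dots\cup F_k$ contains at least half of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that each non-root cell $a$ lies in at most $3\theta^2L$ of the sets
$P_e$. Take the $\theta$ paths of Lemma~\ref{lem:menger} for $\{a\}\subseteq E-r$. Suppose
that $a\in P_e$. After $e$ is deleted, $\delta(P_e-e)$ has $\theta-1$ vertices, so one of
the paths avoids it. That path leaves $G[P_e-e]$ along $e$ and never returns. Assign $e$
to this path.

Let $e_1,\dots,e_m$ be the links assigned to one path, in their order along it, and let
$U_i=P_{e_1}\cup\dots\cup P_{e_i}$. These sets are tight, and $e_i\in U_i-U_{i-1}$. By
hypothesis $\mu(U_{i+2\theta+1})>\mu(U_i)$, so $m\le(2\theta+1)L\le3\theta L$. This gives
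the required bound.

It follows that at least half of the links $e\in D$ have $\mu(P_e)\le6\theta^2Lp/|D|$.
Form a graph on the corresponding sets $P_e$ by joining two when they share a cell, and
let $F_1,\dots,F_k$ be the unions of its components. Each $F_i$ can be built by adding one
set at a time so that all partial unions are tight. At most $L$ of these steps add a
cell, which proves (i).
\end{proof}

Let $c_1$ be a sufficiently large absolute constant, and let $p_0=2^{c_1\theta^2}$. For any
fixed $\varepsilon>0$, a large enough $c_1$ ensures that factors such as $\log p$,
$4^{\theta^2}$ and $\theta^\theta$ are at most $p^\varepsilon$ when $p>p_0$. We use this
without comment.

\begin{lemma}\label{lem:group}
Let $p>p_0$, and let $E$ be a connected system of tight cells whose size is between $p/2$
and $p$. Let $Z$ be a set of fewer than $\theta$ terminals common to all non-root cells, and
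let $D$ be a set of links with $|D|+\theta\le p^{0.96}$. Suppose that
\begin{equation}\label{eq:small}
\text{each component of $G[E-r]-Z-D$ contains at most $p^{0.9}$ cores.}
\end{equation}
Then $E$ has a minor in which either
\begin{enumerate}[(i)]
\item the depth exceeds $p^{0.01}$, or
\item there are $k$ disjoint tight sets, each with at least $q$ cells, where
$k,q\ge p^{0.03}$ and $kq\ge p/(80\theta\log^2p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=1/\log p$. Consider all pairs $(E',D')$ satisfying~\eqref{eq:small}, where $E'$ is
a minor of $E$ obtained without contraction and $D'$ is a set of its links. Choose one that
maximizes $p'/m^\eta$, where $p'$ is the size of $E'$ and $m=|D'|+\theta$. Comparison with
$(E,D)$ gives $p'\ge p/4$ and $m\le p^{0.96}$. We work in $E'$, and we may assume that its
depth is at most $p^{0.01}$.

Each core has a fan to $\partial r$, and one path of the fan avoids $Z$. So each component
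in~\eqref{eq:small} that contains a core also contains a vertex of $\partial r$ or an end of
a link in $D'$. Hence $p'\le2mp^{0.9}$. In particular $m\ge2\theta$, so $|D'|\ge m/2$.

Let $s=\eta p'/m$; note that $s\ge2p^{0.03}$. Since $(1-j/m)^\eta\le1-\eta j/m$, our choice
has the following consequence.
\begin{equation}\label{eq:cost}
\text{A pair with $j\ge1$ fewer chosen links has at least $js$ fewer cells.}
\end{equation}

\begin{claim}
Each $e\in D'$ has an obstruction to its deletion with at least $s/2$ cells.
\end{claim}

\begin{subproof}
Delete $e$, and dissolve every cell that lies in an obstruction. The result is connected by
Lemma~\ref{lem:dissolve}, and it satisfies~\eqref{eq:small} with $D'-e$. By~\eqref{eq:cost}
at least $s$ cells were dissolved. Now use Lemma~\ref{lem:link}(i).
\end{subproof}

\begin{claim}\label{cl:layer}
If $A\subseteq B$ are tight, then $\mu(B)-\mu(A)\ge s\,(|D'\cap(B-A)|-\theta)$.
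\end{claim}

\begin{subproof}
Replace $B-A$ by $\theta$ paths, as in Lemma~\ref{lem:bypass}. Of the links in $D'\cap(B-A)$,
retain in $D'$ just one from each path that contains any. The inner vertices of the paths
now have degree two and lie in no core, so~\eqref{eq:small} still holds.
Apply~\eqref{eq:cost}.
\end{subproof}

By the two claims we can apply Lemma~\ref{lem:critical} to $D'$, using obstructions with at
least $s/2$ cells. The resulting sets satisfy
\[
s/2\le\mu(F_i)\le6\theta^2p^{0.02}p'/|D'|\le24\theta^2p^{0.92}\le p^{0.93}.
\]
Claim~\ref{cl:layer}, with $A$ a single cell of $F_i$, gives
$s|D'\cap F_i|\le\mu(F_i)+\theta s\le(2\theta+1)\mu(F_i)$. Therefore
\[
\sum_i\mu(F_i)\ge\frac{s|D'|}{2(2\theta+1)}\ge\frac{sm}{10\theta}\ge\frac{p}{40\theta\log p}.
\]
Sort the sets into at most $\log p$ classes according to $\lfloor\log\mu(F_i)\rfloor$, and take
the class with the most cells. Say that it has $k$ sets, the smallest of which has $q$ cells.
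Then $kq\ge p/(80\theta\log^2p)$ and $p^{0.03}\le q\le p^{0.93}$, so $k\ge p^{0.03}$. By
Lemma~\ref{lem:uncross} we may make these sets disjoint, and (ii) holds.
\end{proof}

\section{Clique-minors}\label{sec:clique}

In this section $E$ is a connected system of tight cells with no links, and $Z$ is a set of
fewer than $\theta$ terminals common to all non-root cells. The \emph{incidence graph} $\Gamma$
is the bipartite graph that joins each non-root cell to its terminals outside $Z$. We show that
a large clique-minor in $\Gamma$ allows us to place many cells in parallel. The counting in
Claim~\ref{cl:indep} is modelled on the branching arguments for important
separators~\cite{Marx}.

\begin{lemma}\label{lem:clique}
Let $d,q,h$ be positive integers with $h\ge d(8\theta q)^{\theta+2}$. Suppose that each vertex
outside $Z$ lies in at most $d$ non-root cells, and that $\Gamma$ has a $K_{h+1}$-minor. Then
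$E$ has a minor of depth at least $q/4^\theta$.
\end{lemma}

\begin{proof}
Let $G^*$ be obtained from the union of the thinned non-root cells by deleting $Z$. Its maximum
degree is at most $\Delta=4^{\theta+1}d$. As $\Gamma$ is bipartite, all but at most one of the
branch sets contain a cell. Replacing cells by their cores gives a $K_h$-minor of $G^*$ with
branch sets $B_1,\dots,B_h$, where $B_u$ contains the core $K_u$ of a cell $a_u$, and no other
branch set contains a non-terminal of $a_u$. Let
\[
\theta'=\theta-|Z|,\qquad A_0=\partial r-Z,\qquad A_u=\partial a_u-Z,\qquad
A_I=\bigcup_{u\in I}A_u .
\]
Each $K_u$ has a fan to $\partial r$, and at least $\theta'$ of its paths lie in $G^*$ and end in
$A_0$.

Call $S\subseteq V(G^*)$ \emph{small} if it misses some branch set. Let $\bd S$ be the set of
vertices in $S$ with a neighbour outside $S$, and call $|\bd S|$ the \emph{order} of $S$. Order is
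submodular. A branch set that meets a small set $S$ must meet $\bd S$. So $S$ meets at most
$|\bd S|$ branch sets, and the union of two small sets of order less than $h/2$ is small. All
orders below are at most $\theta(q+1)<h/2$.

Let $\rho(A)$ be the least order of a small set containing $A$. Then $\rho$ is subadditive and
$\rho(A)\le|A|$. By submodularity there is a unique maximal small set $\cl A$ that contains $A$ and
has order $\rho(A)$. Moreover, adding $\cl A$ to a small set containing $A$ does not increase its
order.

\begin{claim}\label{cl:indep}
There is a set $I\subseteq\{1,\dots,h\}$ with $|I|=q$ and $\rho(A_I)=\theta'q$.
\end{claim}

\begin{subproof}
Starting from the empty set, add elements to $I$ for as long as
$\rho(A_0\cup A_I)=\rho(A_0)+\theta'|I|$ can be maintained. If we reach $|I|=q$, then the claim
follows by subadditivity. Suppose that we stop earlier. Let $C_0=\cl(A_0\cup A_I)$, and let
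$b\le\theta q$ be its order.

Fix $u\notin I$. Some small set $S$ of order less than $b+\theta'$ contains $C_0\cup A_u$. We may
add the non-terminals of $a_u$ to $S$, so that $K_u$ lies in $S-\bd S$. For as long as $C_i$ misses
$K_u$, define $C_{i+1}$ as follows.
\begin{enumerate}[(a)]
\item If some $x\in\bd C_i$ is not in $\bd S$, then the set $N(x)$ of its neighbours lies in $S$.
Let $C_{i+1}=\cl(C_i\cup N(x))$.
\item Otherwise $\bd C_i\subseteq\bd S$, so $|\bd S-\bd C_i|<\theta'$. Some path of the fan from $K_u$
to $A_0$ avoids $\bd S-\bd C_i$. Follow it from $K_u$ to its first vertex $x$ in $C_i$, and let $y$
be the preceding vertex. Then $x\in\bd C_i$, and the path from $K_u$ to $y$ lies in $S-\bd S$. Let
$C_{i+1}=\cl(C_i\cup\{y\})$.
\end{enumerate}
After each step replace $S$ by $S\cup C_{i+1}$. This does not increase the order of $S$, and it does
not shrink $S-\bd S$.

By the maximality of closures, each step increases the order of $C_i$. This order never exceeds that
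of $S$, so there are fewer than $\theta'$ steps. At most one step is of kind (b). Indeed, after such a
step, the path from $y$ to $K_u$ contains a vertex of $\bd C_j-\bd S$ for every later $C_j$ that misses
$K_u$.

The final set is determined by the number of steps, the position of the step of kind (b) if there is
one, the vertices $x$, and the vertex $y$. So, as $u$ varies, there are at most
$\theta^2\Delta(\theta(q+1))^{\theta-1}$ final sets. Each meets at most $\theta(q+1)$ branch sets, and
the final set for $u$ meets $B_u$. Hence $h\le q+\theta^2\Delta(\theta(q+1))^\theta$, contrary to the
hypothesis.
\end{subproof}

In particular, the sets $A_u$ with $u\in I$ are disjoint. Delete from $G^*$ the edges and non-terminals
of the cells $a_u$ with $u\in I$. By the claim, Theorem~\ref{thm:RS} applies to $A_I$ and the branch sets
$B_u$ with $u\notin I$. It gives $\theta'$ disjoint trees, each containing exactly one vertex of each
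$A_u$ with $u\in I$. Adding the vertices of $Z$ as one-vertex trees gives $\theta$ disjoint trees
$Q_1,\dots,Q_\theta$.

Return to $E$, and dissolve all non-root cells other than those in $F=\{a_u:u\in I\}$. The edges of the
trees are now links. For as long as the system stays connected, contract links in the trees and delete
links not in the trees. Each remaining link $e$ has an obstruction $S_e$ to its operation. The trees
would still join any two cells of $F$ after that operation, so $F\subseteq S_e$. The intersection of
$E-r$ with all of the sets $S_e$ is tight and contains no link. Thus $F$ is tight.

A terminal of a cell in $F$ that is not in $\delta F$ is incident with no link, so it is the whole of its
tree. Hence the cells in $F$ have at most $2\theta$ terminals in total, and at least $q/4^\theta$ of them
have the same set of terminals. Every non-empty set of these cells is tight, so the depth is at least
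$q/4^\theta$.
\end{proof}

\section{Polynomial growth}\label{sec:growth}

We can now prove that $\Phi$ grows polynomially with the number of cells. Let
\[
f(p)=p\log^3p,\qquad\alpha_j=\frac{20^{\,j-\theta}}{4c_1\theta^2}\quad(0\le j\le\theta).
\]
The logarithmic factor in $f$ pays for the cells lost in Lemma~\ref{lem:group}.

\begin{theorem}\label{thm:growth}
Let $E$ be a connected system of tight cells, of size $p\ge2$. Suppose that the non-root cells have a set
$Z$ of $j$ terminals in common, and that each of them has $\Phi\ge g$. Then
$\Phi(E-r)\ge g\,f(p)^{\alpha_j}$.
\end{theorem}

\begin{proof}
We use induction on $p$. The depth is at least $2$, and $f(p)^{\alpha_j}\le p_0^{4\alpha_j}\le2$ when
$p\le p_0$. So by Corollary~\ref{cor:depth} we may assume that $p>p_0$. Then
\[
f(p)^{\alpha_j}\le p^{2\alpha_j}\le p^{1/(80\theta)},
\]
so we are done if some minor has depth at least $p^{1/(80\theta)}$. If $j=\theta$, then the depth is $p$.
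So assume that $j<\theta$. We may also assume that $E$ has no links. Let $\Gamma$ be the incidence graph,
and let $d=\lceil p^{0.1}\rceil$ and $h=\lceil p^{0.2}\rceil$.

\medskip\noindent\textbf{Case 1.} Some vertex outside $Z$ lies in at least $d$ non-root cells.

Keep $d$ of these cells and dissolve the other non-root cells. By induction,
$\Phi(E-r)\ge g\,d^{\alpha_{j+1}}\ge g\,p^{2\alpha_j}$.

\medskip\noindent\textbf{Case 2.} Case 1 does not hold and $\Gamma$ has a $K_{h+1}$-minor.

Lemma~\ref{lem:clique} applies with $q=\lceil p^{1/(40\theta)}\rceil$. It gives a minor of depth at least
$q/4^\theta\ge p^{1/(80\theta)}$.

\medskip\noindent\textbf{Case 3.} Neither of the previous cases holds.

The graph $\Gamma$ has at most $(\theta+1)p$ vertices. By Theorem~\ref{thm:sep} there is a set $X$ of
$O(\theta p^{0.85})$ vertices such that the components of $\Gamma-X$ have at most $p^{0.9}$ vertices. At most
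$d|X|=O(\theta p^{0.95})$ non-root cells lie in $X$ or have a terminal in $X$. Thin and dissolve these cells,
and let $D$ consist of their remaining edges that are incident with their terminals. At least $p/2$ non-root
cells remain, \eqref{eq:small} holds, and
\[
|D|+\theta\le\theta4^{\theta+1}d|X|+\theta\le p^{0.96}.
\]
Apply Lemma~\ref{lem:group}. We are done in outcome (i), so let $F_1,\dots,F_k$ be the tight sets in
outcome (ii).

Collapsing the complement of $F_i$ to a root and using induction gives $\Phi(F_i)\ge g\,f(q)^{\alpha_j}$. Now
collapse each $F_i$ to a cell and dissolve the other non-root cells. Since $k\ge2$, each $\delta F_i$ contains
$Z$. A second use of induction gives $\Phi(E-r)\ge g\,(f(k)f(q))^{\alpha_j}$. Finally,
\[
f(k)f(q)\ge\frac{p\,(0.03\log p)^6}{80\theta\log^2p}\ge f(p),
\]
because $\log p>c_1\theta^2$.
\end{proof}

\section{Cells from a highly-connected set}\label{sec:initial}

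It remains to find a large system of tight cells. We first find cells that need not be tight. Splitting a
subgraph until its boundary is well connected is a familiar step in proofs of the Grid Theorem;
see~\cite{DJGT,CC}.

\begin{lemma}\label{lem:initial}
For positive integers $w,n,p$ there is an integer $m_0\le(\theta wnp)^{O(\theta^2)}$ with the following
property. Let $G$ have tree-width less than $w$, no $K_{\theta,n}$-minor, and a $\theta$-connected set $U$ of
size $m\ge m_0$. Then the edges of $G$ can be partitioned into a connected system with $p$ cells, such that
fewer than $\theta$ vertices lie in more than one cell.
\end{lemma}

\begin{proof}
Let
\[
q=2n(2wp)^\theta,\qquad s'=\theta(2w+1)^\theta,\qquad s=4^{\theta+1}ws',\qquad m_0=4sn(2qw+1)^\theta .
\]
Call the vertices of $U$ \emph{marks}. Since $U$ is $\theta$-connected,
\begin{equation}\label{eq:marks}
\text{if $W\subseteq V(G)$ has fewer than $\theta$ neighbours, then $|U\cap W|<\theta$ or $|U-W|<\theta$.}
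\end{equation}

Root a tree-decomposition whose bags have size at most $w$. Repeatedly select a lowest node whose remaining
subtree covers more than $m/q$ marks not covered by the subtrees already removed, and remove that subtree.
Close the selected set under lowest common ancestors, and let $X$ be the union of the corresponding bags. Then
$|X|\le2qw$, and each component of $G-X$ has at most $m/q$ marks and at most $2w$ neighbours.

For each $Y\subseteq X$ with $|Y|<\theta$, the components with neighbourhood $Y$ have fewer than $\theta$ marks
in total. Otherwise a minimal union of them with at least $\theta$ marks would contradict~\eqref{eq:marks}. As
$G$ has no $K_{\theta,n}$-minor, at most $n|X|^\theta$ components have $\theta$ or more neighbours. So at least
half of the marks lie in components with at least $s$ marks. Call these components \emph{good}. There are at
least $q/2$ of them, and each has at least $\theta$ neighbours.

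Choose $j\le\theta$ as large as possible so that some $j$-element set $Z$ lies in the neighbourhoods of at least
$n(2wp)^{\theta-j}$ good components. Then $j<\theta$, since there is no $K_{\theta,n}$-minor. Among these
components, take a maximal family whose neighbourhoods are disjoint outside $Z$. If it had fewer than $p$
members, then fewer than $2wp$ vertices outside $Z$ would meet all of the neighbourhoods, and one of them could
be added to $Z$. So there are $p$ good components whose neighbourhoods meet only in $Z$.

Let $C$ be one of these, and let $S_0$ be the set of edges with an end in $C$. We use $\delta$ and $\lambda$ for
sets of edges of $G$, so $\lambda(S_0)\le2w$. If $\delta S$ is not $\theta$-connected in $G[S]$, then a
separation witnessing this splits $S$ into sets $S_1$ and $S_2$ with
\[
\lambda(S_1),\lambda(S_2)<\lambda(S)\qquad\text{and}\qquad\lambda(S_1)+\lambda(S_2)\le\lambda(S)+2\theta .
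\]
Starting from $S_0$, split for as long as possible. By induction on $b$, a set with $\lambda=b$ ends in at most
$2^b$ parts, and in at most $2^{2\theta+1}(b-2\theta)$ parts when $b>2\theta$. So $S_0$ ends in at most
$4^{\theta+1}w$ parts, and some part $S$ has at least $s'$ marks in $G[S]$.

At most $2w$ of these marks lie in $\delta S$. By~\eqref{eq:marks}, the components of $G[S]-\delta S$ with fewer
than $\theta$ neighbours contain fewer than $\theta(2w+1)^{\theta-1}$ marks in total. So some component has at
least $\theta$ neighbours, and $G[S]$ is a cell with terminals $\delta S$.

This gives $p$ cells that meet only in $Z$. Regard the other edges as links. Each cell contains at least
$\theta$ marks, so the system is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
L=2(3\theta)^\theta n,\qquad k_0=\bigl\lceil(\theta^\theta n)^{3^\theta/\alpha_0}\bigr\rceil+1,\qquad
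p=52\theta^2L^2k_0 .
\]
Suppose that $G$ has a $\theta$-connected set of size at least $n^{C^\theta}$ but has neither minor. By
Theorem~\ref{thm:grid}, its tree-width is less than $w=(\theta n)^{c_0}$. Both $w$ and $p$ are at most
$n^{2^{O(\theta)}}$. So, if $C$ is large enough, Lemma~\ref{lem:initial} gives a connected system with $p+1$
cells that meet only in a set $Z$ with $|Z|<\theta$. Make one cell the root, and delete links for as long as the
system stays connected. By Lemma~\ref{lem:deep} the depth is at most $L$.

For each non-root cell $a$, choose a vertex $v_a\in\delta\{a\}-Z$. It lies in no other cell, so it is incident
with a link $e_a$. Let $D$ be the set of these links; then $|D|\ge p/2$. If $S$ is tight and contains exactly one
of $a$ and $e_a$, then $v_a\in\delta S$. This has two consequences. First, $|D\cap S|\le\mu(S)+\theta$. Second,
$|D\cap(B-A)|\le2\theta$ whenever $A\subseteq B$ are tight sets with the same cells.

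So Lemma~\ref{lem:critical} applies. Each of the resulting sets $F_1,\dots,F_k$ has at most $12\theta^2L^2$ cells,
and hence at most $13\theta^2L^2$ links of $D$. Together they contain at least $p/4$ links of $D$, so $k\ge k_0$.
Make these sets disjoint by Lemma~\ref{lem:uncross}, collapse each of them, and dissolve all other cells,
including the root. We obtain a connected system of $k$ tight cells. Take one of them as the new root $r$.

By Theorem~\ref{thm:growth} with $j=0$ and $g=1$,
\[
\Phi(E-r)\ge(k-1)^{\alpha_0}\ge(\theta^\theta n)^{3^\theta}.
\]
As $\Phi$ has at most $3^\theta$ factors, $G[E-r]$ has a string of length at least $\theta^\theta n$.
Lemma~\ref{lem:wheel} now gives one of the two minors, a contradiction.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The construction nests $\kappa$ wheel-like layers, with types
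chosen so that no long wheel can benefit from two of the layers.

Label the terminals of each tight cell by $1,\dots,\theta$, so that types are partitions of $\{1,\dots,\theta\}$.
The \emph{reverse} of $\tau=(X,Y,Z)$ is $\bar\tau=(Y,X,Z)$, and its \emph{support} is $X\cup Y$. We list types
$\tau_1,\dots,\tau_\kappa$ as follows. The first has empty support. Then, for $t=1,\dots,\lfloor\theta/2\rfloor$ in
turn, list the types with
\[
X=\{1,\dots,t-1\}\cup\{a\},\qquad Y=\{t,\dots,2t-2\}\cup\{b\},\qquad 2t-1\le a<b\le\theta,
\]
in the lexicographic order of $(a,b)$. Let $\Sigma_i$ be the group of permutations that preserve the parts $X$ and
$Y$ of $\tau_i$ and fix all other labels. Define $\cL_0=\emptyset$ and
$\cL_i=\Sigma_i\cL_{i-1}\cup\{\tau_i,\bar\tau_i\}$.

\begin{lemma}\label{lem:types}
For each $j$, neither $\tau_j$ nor $\bar\tau_j$ lies in $\cL_{j-1}$.
\end{lemma}

\begin{proof}
Otherwise $\gamma_{j-1}\cdots\gamma_{i+1}\tau_i$ has the same support as $\tau_j$, for some $i<j$ and some
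$\gamma_l\in\Sigma_l$. Then $\tau_i$ and $\tau_j$ have the same value of $t$, and $t\ge1$. Let them correspond to
$(a,b)$ and $(a',b')$. The permutations belonging to pairs $(a,b'')$ with $b''>b$ fix $b$ and preserve
$\{1,\dots,t-1,a\}$. So they keep both $a$ and $b$ in the support. The permutations belonging to later pairs fix
$a$. But the support of $\tau_j$ omits $b$ if $a'=a$, and it omits $a$ if $a'>a$.
\end{proof}

For $\tau=(X,Y,Z)$, a \emph{$\tau$-product} of tight cells $H_1,\dots,H_k$ is formed as follows. For each label in
$Z$, identify the terminals with that label in all of the cells. For $c<k$, identify the $Y$-terminals of $H_c$
bijectively with the $X$-terminals of $H_{c+1}$. Write $W_{c-1}$ and $W_c$ for the sets of $X$-terminals and
$Y$-terminals of $H_c$, and write $Z$ also for the set of common terminals. The terminals of the product are
$W_0\cup W_k\cup Z$, with their labels from $H_1$ and $H_k$. Each $\partial H_c$ is linked to them through the other
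factors, so the product is a tight cell by Lemma~\ref{lem:extend}. The union of any run of consecutive factors is
again a $\tau$-product, which we call an \emph{interval}.

\begin{theorem}
Let $k\ge1$ and $n\ge4\theta\kappa k$. Let $G_0$ be $K_{\theta+1}$ with $\theta$ terminals, and let $G_i$ be a
$\tau_i$-product of $k$ copies of $G_{i-1}$. Obtain $G$ from $G_\kappa$ by making its terminals pairwise adjacent. Then
$G$ is $\theta$-connected, has $\theta$-tree-width at least $k^\kappa$, and has no $K_{\theta,n}$-minor and no
$(\theta;n)$-wheel-minor.
\end{theorem}

\begin{proof}
Every vertex lies in a copy of $G_0$, and each such clique is joined by $\theta$ disjoint paths to the clique
$\partial G_\kappa$. So $G$ is $\theta$-connected. Hence any tree-decomposition in which adjacent bags share fewer than
$\theta$ vertices has a bag containing all of $V(G)$. Also $|V(G)|>k^\kappa$.

Suppose that $G$ has one of the two minors. For a wheel, the \emph{beads} are the unions of the branch sets of
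$T_1,\dots,T_n$, and the \emph{hubs} are the other branch sets. For $K_{\theta,n}$, the beads and hubs are the branch sets
of the sides of sizes $n$ and $\theta$, and we put $t=0$.

A \emph{block of level $0$} is a copy of $G_0$ in the construction, and a \emph{block of level $i\ge1$} is an interval of
a copy of $G_i$. A bead is \emph{inside} a block $H$ if it lies in $H-\partial H$, and \emph{outside} if it avoids $H$. At
most $\theta$ beads are neither.

Take a minimal block with at least $n-\theta$ beads inside; $G_\kappa$ is one candidate. It is not a copy of $G_0$, so it
splits into two intervals. One of these, $H^*$, has at least $n/2-\theta$ and fewer than $n-\theta$ beads inside. So some
bead $\beta_0$ is outside $H^*$. From now on we consider only blocks arising in the construction of $H^*$.

The minor provides $t$ disjoint \emph{strands}. These are paths that avoid $\beta_0$ and the hubs, have both ends adjacent
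to $\beta_0$, and meet the other beads in subpaths, in their cyclic order. Let $\beta$ be inside a block $H$. Consider the
hubs, the parts of the strands before $\beta$, and the parts of the strands after $\beta$. These are $\theta$ disjoint
connected sets, each adjacent to both $\beta$ and $\beta_0$. So each contains exactly one terminal of $H$. Let $\tau(H)$ be
the type whose three parts record which terminals are before $\beta$, after $\beta$, and in hubs. It does not depend on the
choice of $\beta$.

In the next two claims, $H$ is a block of level $i\ge1$ with factors $H_1,\dots,H_l$, where $l\le k$.

\begin{claim}\label{cl:one}
If a bead is inside $H_c$, then $\tau(H)\in\Sigma_i\,\tau(H_c)$.
\end{claim}

\begin{subproof}
The $\theta$ connected sets for this bead define bijections from the terminals of $H_c$ to those of
$H_1\cup\dots\cup H_c$, and from there to those of $H$. The first fixes $W_c\cup Z$, so it maps $W_{c-1}$ onto $W_0$. The
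second fixes $W_0\cup Z$, so it maps $W_c$ onto $W_l$. Their composition acts on the labels as a member of $\Sigma_i$.
\end{subproof}

\begin{claim}\label{cl:two}
If there are beads inside both $A=H_1\cup\dots\cup H_c$ and $B=H_{c+1}\cup\dots\cup H_l$, then
$\tau(H)\in\{\tau_i,\bar\tau_i\}$.
\end{claim}

\begin{subproof}
Let $\beta$ be inside $A$ and let $\beta'$ be inside $B$. By symmetry, assume that $\beta$ comes first. Between these
beads, each strand contains a terminal of $A$ and a terminal of $B$. So no terminal of $B$ lies on a strand before
$\beta$, and no terminal of $A$ lies on a strand after $\beta'$. Each terminal of $H$ is before $\beta$, after $\beta'$,
or in a hub. Hence the vertices of $Z$ lie in hubs.

No hub contains a vertex of $W_0$. Indeed, it also contains a terminal of $B$, which would be a second terminal of $A$ or
of $H$. Similarly no hub contains a vertex of $W_l$. So the vertices of $W_0$ are before $\beta$, and those of $W_l$ are
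after $\beta'$.
\end{subproof}

\begin{claim}
Let $H$ be a block of level $i$ with a bead inside. Then at most $k(1+\theta i)$ beads are inside $H$, and at most
$1+\theta i$ if $\tau(H)\notin\cL_i$.
\end{claim}

\begin{subproof}
We use induction on $i$, the case $i=0$ being clear. Suppose first that $\tau(H)\in\{\tau_i,\bar\tau_i\}$. These two types
are fixed by $\Sigma_i$. So, by Claim~\ref{cl:one} and Lemma~\ref{lem:types}, each factor with a bead inside has its type
outside $\cL_{i-1}$. It therefore has at most $1+\theta(i-1)$ beads inside. At most $\theta k$ further beads meet
$W_1\cup\dots\cup W_{l-1}$, so the total is at most $k(1+\theta i)$.

Otherwise let $c$ be least such that a bead is inside $H_1\cup\dots\cup H_c$. By Claim~\ref{cl:two}, every bead inside $H$
either is inside $H_c$ or meets $W_{c-1}\cup W_c$. At most $\theta$ beads are of the second kind. If $\tau(H)\notin\cL_i$
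and a bead is inside $H_c$, then $\tau(H_c)\notin\cL_{i-1}$ by Claim~\ref{cl:one}. Both bounds now follow by induction.
\end{subproof}

Applying the last claim to $H^*$ gives $n/2-\theta\le k(1+\theta\kappa)$. This contradicts $n\ge4\theta\kappa k$.
\end{proof}

Taking $k=\lfloor n/(4\theta\kappa)\rfloor$ proves Theorem~\ref{thm:lower}.

The exponent $\kappa(2)=2$ is correct for $2$-connected graphs, by a standard argument. Such a graph has an acyclic
orientation with a unique source and a unique sink, and these two are adjacent. A chain of $n\ge3$ vertices lies on a cycle,
and an antichain of $n$ vertices gives a $K_{2,n}$-minor. By Dilworth's Theorem, $n^2$ vertices force one of the two. We do
not know whether $O(n^4)$ vertices force a wheel of length $n$ or a $K_{3,n}$-minor in a $3$-connected graph, or whether the
exponent in Theorem~\ref{thm:main} can be made polynomial in $\theta$.

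\end{document}
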